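\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hm}{\mathcal{H}^{m-1}}
\newcommand{\Lm}{\mathcal{L}^m}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{The jump set under geometric regularisation:\\
a short proof by strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

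\begin{abstract}
Let $u\in\BV(\Omega)$ solve a denoising problem with data $f\in\BV(\Omega)$,
an $L^p$ fidelity with $1<p<\infty$, and a convex, double-Lipschitz comparable
regulariser. Valkonen [SIAM J.\ Math.\ Anal.\ 47 (2015)] proved that
$\Hm(J_u\setminus J_f)=0$ if $u$ and $f$ are locally bounded, and Chambolle and
{\L}asica later shortened the argument. We give a simpler proof, valid for every
strictly convex fidelity. We compare $u$ with a slightly shifted copy of itself,
and change variables so that the shift falls on $f$. The result then follows from
one inequality and Fatou's lemma. No slicing, trace or density theorems are
invoked, and the shifts are not adapted to the shape of the jump set.
\end{abstract}

\section{Introduction}

We are concerned with the edges of a solution $u\in\BV(\Omega)$ of the denoising
problem
\begin{equation}\label{eq:P}\tag{P}
  \min_{v\in L^1(\Omega)} E(v),\qquad
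  E(v):=F(v)+R(v),\qquad F(v):=\int_\Omega\phi(f-v)\,dx.
\end{equation}
Here $\Omega\subset\R^m$ is open, $f$ is the given image, $\phi$ is a fidelity
function, and $R$ is a convex regulariser. One would like denoising to create no
new edges. In terms of the jump sets of $u$ and $f$, this reads
\begin{equation}\label{eq:J}\tag{J}
  \Hm(J_u\setminus J_f)=0.
\end{equation}

For total variation and the squared $L^2$ fidelity, \eqref{eq:J} is due to
Caselles, Chambolle and Novaga \cite{CCN}, who worked with level sets. The main
theorem of Valkonen \cite{V} extends it to $p$-increasing fidelities,
$1<p<\infty$, and to regularisers satisfying a \emph{double-Lipschitz
comparability} condition, provided that $u$ and $f$ are locally bounded functions
of bounded variation. His proof pushes a piece of the jump set forwards and
backwards, and tests minimality with convex combinations of $u$ and the pushed
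functions. The transformations are built around a Lipschitz graph, $u$ and $f$ are
replaced by piecewise constant functions near a well-chosen point, and the errors
are estimated on one-dimensional slices.

The simplest earlier proof known to us is that of Chambolle and {\L}asica
\cite[\S3]{CL}. They use smooth inner variations, assume that $R$ is
differentiable along them, and allow any strictly convex $\phi$ of class $C^1$.
Their key lemma computes the change of the fidelity in a thin layer along a $C^1$
graph. It relies on the slicing theory of $\BV$ functions and on a cut-off function
adapted to the graph, and is then localised at a point where the part of $|Du|$
off the graph has zero density. Thus in both proofs the main effort goes into
separating the jump of $u$ along one graph from the rest of $Du$.

We show that this separation is unnecessary. Let $u_t$ be $u$ shifted by at most
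$|t|$ inside an open set $U\Subset\Omega$, and put
\begin{equation}\label{eq:Delta}
  \Delta(a,b):=\phi(a)+\phi(b)-2\phi\Bigl(\frac{a+b}{2}\Bigr).
\end{equation}
Our proof rests on the estimate
\begin{equation}\label{eq:idea}
  \int_\Omega\Delta(f-u,f-u_t)\,dx
  \;\le\; E(u_t)+E(u_{-t})-2E(u)
  \;\le\; Ct\,|Df|(U)+O(t^2).
\end{equation}
The first inequality comes from testing with the midpoint $(u+u_t)/2$. The second
holds because shifting $u$ is, after a change of variables, the same as shifting
$f$. The integrand on the left is non-negative everywhere, so whatever $u$ does
away from its jumps may be discarded. A compact set $K$ of new jumps with
$\Hm(K)>0$ would contribute at least $ct$ to the integral, with $c>0$ independent
of $U\supset K$. But $|Df|(U)\to0$ as $U$ shrinks to $K$.

Several ingredients come from earlier work. The pair of opposite shifts, the
quadratic bound on their comparison constant, and the use of convex combinations
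with $u$ are Valkonen's. The smooth shifts $x+t\eta(x)e$ are those of \cite{CL},
where differences of $f$ across hyperplanes are also used, to treat data of
unbounded variation. Bounding the distance from a minimiser to its local translate
by the excess of energy is the variational form of Nirenberg's difference quotient
method; see Savar\'e \cite{S}. That difference quotients detect jumps is the theme
of Poliakovsky \cite{P} and of Hashash and Poliakovsky \cite{HP}, and our lower
bound is an elementary instance of it. Our contribution is to combine these ideas
in \eqref{eq:idea}. No result of these papers is used in the proof. We do not
revisit the separate theorem of \cite{V} for $p=1$, where \eqref{eq:J} can fail,
nor the bounds on the size of the jumps in \cite{CL}.

We collect textbook facts in \S\ref{sec:prelim} and state the result in
\S\ref{sec:problem}. The shifts are introduced in \S\ref{sec:shift}, and the proof
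is completed in \S\ref{sec:proof}.

\section{Notation and standard facts}\label{sec:prelim}

We write $\Lm$ and $\Hm$ for the Lebesgue and Hausdorff measures,
$e_1,\dots,e_m$ for the standard basis, $B(x,r)$ for open balls, and
$B^\pm(x,r,\nu):=\{y\in B(x,r)\mid\pm\iprod{y-x}{\nu}>0\}$ for half-balls.
Vectors carry the Euclidean norm, and matrices the operator norm.

\subsection{Lipschitz graphs}

A \emph{Lipschitz graph} is a set $\Gamma=\{v+h(v)z\mid v\in z^\perp\}$, where $z$
is a unit vector and $h:z^\perp\to\R$ is Lipschitz. The set $\Gamma\cap B(y,r)$ is
contained in the image of an $(m-1)$-dimensional ball of radius $r$ under the
Lipschitz map $v\mapsto v+h(v)z$. Hence
\begin{equation}\label{eq:graph}
  \Hm(\Gamma\cap B(y,r))\le C_\Gamma\, r^{m-1},\qquad(y\in\R^m,\ r>0).
\end{equation}
In particular, the restriction of $\Hm$ to $\Gamma$ is a Radon measure.

\subsection{Functions of bounded variation}

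Let $w\in\BV(\Omega)$. We say that $w$ has the approximate limit $\tilde w(x)$ at
$x\in\Omega$ if
\begin{equation}\label{eq:limit}
  \lim_{r\searrow0}r^{-m}\int_{B(x,r)}|w-\tilde w(x)|\,dy=0,
\end{equation}
and denote by $S_w$ the set of points with no such limit. The \emph{jump set}
$J_w\subset S_w$ consists of the points $x$ for which there are a unit vector
$\nu_w(x)$ and numbers $w^+(x)\ne w^-(x)$ with
\begin{equation}\label{eq:jump}
  \lim_{r\searrow0}r^{-m}\int_{B^\pm(x,r,\nu_w(x))}|w-w^\pm(x)|\,dy=0.
\end{equation}
The triple $(w^+,w^-,\nu_w)$ is unique up to replacement by $(w^-,w^+,-\nu_w)$.
The following is all that we need from the theory of $\BV$ functions. See
\cite{AFP}, Propositions 3.64 and 3.69 for (i), Theorem 3.78 and \S2.9 for (ii),
Lemma 3.76 for (iii), and Theorem 3.9 for (iv).

\begin{proposition}\label{prop:bv}
Let $w\in\BV(\Omega)$.
\begin{enumerate}
\item[(i)] The sets $S_w$ and $J_w$ and the function $\tilde w$ are Borel, and
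  $(w^+,w^-,\nu_w)$ can be chosen Borel.
\item[(ii)] We have $\Hm(S_w\setminus J_w)=0$, and countably many Lipschitz graphs
  cover $\Hm$-almost all of $J_w$.
\item[(iii)] If $K\subset\Omega\setminus S_w$ is Borel and $\Hm(K)<\infty$, then
  $|Dw|(K)=0$.
\item[(iv)] If $U\subset\Omega$ is open, there are $w_k\in C^\infty(U)$ with
  $w_k\to w$ in $L^1(U)$ and $\int_U|\nabla w_k|\,dx\to|Dw|(U)$.
\end{enumerate}
\end{proposition}

\section{Problem statement}\label{sec:problem}

Throughout, $R$ maps $L^1(\Omega)$ into $(-\infty,\infty]$. As usual, a solution of
\eqref{eq:P} is a minimiser with finite energy.

\subsection{Assumptions on the regulariser and the fidelity}

The definitions below are those of \cite[\S3.1]{V}.

\begin{definition}
For an open set $U\subset\Omega$, let $\mathcal F(\Omega,U)$ be the class of
bi-Lipschitz bijections $\gamma:\Omega\to\Omega$ that fix every point outside $U$.
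(Such maps and their inverses preserve null sets.) For $\gamma$ in this class, put
$\gamma_\#v:=v\circ\gamma^{-1}$ and
\[
  \Jac\gamma:=|\det\nabla\gamma|,\qquad
  A_\gamma:=\Jac\gamma\,(\nabla\gamma)^{-1},\qquad
  D_\gamma:=\sup_\Omega\|(\nabla\gamma)^{-1}-I\|.
\]
The \emph{comparison constant} of $\gamma,\sigma\in\mathcal F(\Omega,U)$ is
\begin{equation}\label{eq:T}
  T_{\gamma,\sigma}:=
  \sup_{x\in\Omega,\,|\xi|=1}\bigl(|A_\gamma(x)\xi|+|A_\sigma(x)\xi|-2\bigr)
  +\sup_\Omega|\Jac\gamma+\Jac\sigma-2|+D_\gamma^2+D_\sigma^2 .
\end{equation}
We call $R$ \emph{double-Lipschitz comparable} if there is a constant $R^a\ge0$
such that
\begin{equation}\label{eq:dlc}
  R(\gamma_\#v)+R(\sigma_\#v)\le 2R(v)+R^a\,T_{\gamma,\sigma}\,|Dv|(\overline U)
\end{equation}
whenever $v\in\BV(\Omega)$, $U\subset\Omega$ is open, and
$\gamma,\sigma\in\mathcal F(\Omega,U)$ satisfy $T_{\gamma,\sigma}<1$.
\end{definition}

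\begin{definition}
The regulariser $R$ is \emph{admissible} if it is convex, weak* lower
semicontinuous on $\BV(\Omega)$, and $|Dv|(\Omega)\le C(1+\|v\|_{L^1}+R(v))$ for
all $v\in L^1(\Omega)$. A fidelity $\phi:\R\to[0,\infty)$ is \emph{admissible} if
it is convex and even, $\phi(0)=0$, and
$\|v\|_{L^1}\le C(1+\int_\Omega\phi(v)\,dx)$ for all $v\in L^1(\Omega)$. It is
\emph{$p$-increasing} if, for some $C_\phi>0$,
\begin{equation}\label{eq:pinc}
  \phi(a)-\phi(b)\le C_\phi(|a|-|b|)\,|a|^{p-1},\qquad(a,b\in\R).
\end{equation}
\end{definition}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^m$ be open, let $\phi:\R\to[0,\infty)$ be strictly convex, and
let $R$ be convex and double-Lipschitz comparable. If
$f,u\in\BV(\Omega)\cap L^\infty_\loc(\Omega)$ and $u$ solves \eqref{eq:P}, then
$\Hm(J_u\setminus J_f)=0$.
\end{theorem}

This contains the main theorem of \cite[\S3.2]{V}, which is the following.

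\begin{corollary}[Valkonen]
Let $\Omega\subset\R^m$ be a bounded Lipschitz domain. Let $R$ be admissible and
double-Lipschitz comparable, and let $\phi$ be admissible and $p$-increasing with
$1<p<\infty$. If $f,u\in\BV(\Omega)\cap L^\infty_\loc(\Omega)$ and $u$ solves
\eqref{eq:P}, then $\Hm(J_u\setminus J_f)=0$.
\end{corollary}

\begin{proof}
For $0\le a<b$, using \eqref{eq:pinc} in both orders gives
\[
  C_\phi a^{p-1}\le\frac{\phi(b)-\phi(a)}{b-a}\le C_\phi b^{p-1}.
\]
As $\phi$ is even and $\phi(0)=0$, it follows that $\phi(a)=C_\phi|a|^p/p$. This is
strictly convex, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Smooth shift transformations}\label{sec:shift}

Fix an open set $U\Subset\Omega$, a unit vector $e$, and a non-zero function
$\eta\in C_c^\infty(U)$ with $0\le\eta\le1$. With $\ell:=\max|\nabla\eta|$, define
\[
  \gamma_t(x):=x+t\eta(x)e,\qquad(|t|\le t_0:=1/(4\ell)).
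\]
Since $t\eta e$ is a contraction, $\gamma_t$ is a bi-Lipschitz diffeomorphism of
$\R^m$. It fixes all points outside $U$, and therefore maps $U$ onto itself and
belongs to $\mathcal F(\Omega,U)$. Its Jacobian determinant
$j_t=1+t\iprod{\nabla\eta}{e}$ satisfies
\begin{equation}\label{eq:jac}
  1/2\le j_t\le2,\qquad j_t+j_{-t}=2.
\end{equation}

\begin{lemma}\label{lem:shift}
For $|t|\le t_0$ and $w\in\BV(\Omega)$, we have
\[
  T_{\gamma_t,\gamma_{-t}}\le12\ell^2t^2<1
  \qquad\text{and}\qquad
  \int_U|w\circ\gamma_t-w|\,dx\le2|t|\,|Dw|(U).
\]
\end{lemma}

\begin{proof}
Write $\nabla\gamma_t=I+tN$, where $N=\nabla\eta\otimes e$, and put
$\tau:=\iprod{\nabla\eta}{e}$. Since $N^2=\tau N$, we have
\[
  (\nabla\gamma_t)^{-1}=I-tN/j_t,\qquad
  A_{\gamma_t}=I+tQ,\quad\text{where } Q:=\tau I-N .
\]
Thus $D_{\gamma_{\pm t}}\le2\ell|t|$ and $\|Q\|\le2\ell$. For $|\xi|=1$, the
inequality $s\le(1+s^2)/2$ gives
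\[
  |\xi+tQ\xi|+|\xi-tQ\xi|-2\le t^2|Q\xi|^2\le4\ell^2t^2 .
\]
The Jacobian term in \eqref{eq:T} vanishes by \eqref{eq:jac}, and the first claim
follows.

If $w\in C^\infty(U)$ and $t>0$, then
$|w\circ\gamma_t-w|\le\int_0^t|\nabla w|\circ\gamma_s\,ds$ on $U$. Integrating over
$U$ and using $j_s\ge1/2$ yields the second claim for such $w$; the case $t<0$ is
symmetric. Composition with $\gamma_t$ is continuous on $L^1(U)$, so the general
case follows from Proposition~\ref{prop:bv}(iv).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now assume the hypotheses of Theorem~\ref{thm:main}. The function $\Delta$ of
\eqref{eq:Delta} is Lipschitz on bounded sets and non-negative. By strict
convexity, $\Delta(a,b)>0$ if $a\ne b$. With $U$, $e$ and $\eta$ as in
\S\ref{sec:shift}, we set
\[
  u_t:=u\circ\gamma_t^{-1},\qquad g_t:=\Delta(f-u,f-u_t)\ge0 .
\]
We estimate $g_t$ first from above and then from below.

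\subsection{The effect of the shifts on the energy}

\begin{lemma}\label{lem:upper}
Let $L$ be a Lipschitz constant of $\phi$ on $[-M,M]$, where
$M\ge\|f\|_{L^\infty(U)}+\|u\|_{L^\infty(U)}$. Then
\[
  \limsup_{t\searrow0}\frac1t\int_\Omega g_t\,dx\le8L\,|Df|(U).
\]
\end{lemma}

\begin{proof}
Let $0<t\le t_0$. By \eqref{eq:dlc} and Lemma~\ref{lem:shift},
\begin{equation}\label{eq:reg}
  R(u_t)+R(u_{-t})-2R(u)\le12R^a\ell^2t^2\,|Du|(\Omega).
\end{equation}
For the fidelity, note that $u_{\pm t}=u$ outside $U$, while a change of variables
gives
\[
  \int_U\phi(f-u_{\pm t})\,dx=\int_U\phi(f\circ\gamma_{\pm t}-u)\,j_{\pm t}\,dx .
\]
Using \eqref{eq:jac} and then Lemma~\ref{lem:shift}, we obtain
\begin{equation}\label{eq:fid}
\begin{split}
  F(u_t)+F(u_{-t})-2F(u)
  &=\sum_\pm\int_U\bigl[\phi(f\circ\gamma_{\pm t}-u)-\phi(f-u)\bigr]j_{\pm t}\,dx\\
  &\le2L\sum_\pm\int_U|f\circ\gamma_{\pm t}-f|\,dx
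  \;\le\;8Lt\,|Df|(U).
\end{split}
\end{equation}
In particular, $E(u_{\pm t})$ is finite. Finally, the minimality of $u$, the
convexity of $R$ and the definition of $g_t$ give
\[
  2E(u)\le2E\Bigl(\frac{u+u_t}{2}\Bigr)\le E(u)+E(u_t)-\int_\Omega g_t\,dx .
\]
Since also $E(u)\le E(u_{-t})$, we conclude that
\[
  \int_\Omega g_t\,dx\le E(u_t)+E(u_{-t})-2E(u).
\]
Insert \eqref{eq:reg} and \eqref{eq:fid}, divide by $t$, and let $t\searrow0$.
\end{proof}

\subsection{The effect of a shift at a jump point}

For $x\in J_u\setminus S_f$, write $\nu=\nu_u(x)$ and define
\begin{align*}
  \Sigma_x&:=\{z\in B(0,1)\mid0<\iprod{z}{\nu}<|\iprod{e}{\nu}|\},\\
  \kappa(x)&:=\Lm(\Sigma_x)\,\Delta\bigl(\tilde f(x)-u^+(x),\,\tilde f(x)-u^-(x)\bigr).
\end{align*}
The function $\kappa$ is Borel, and does not depend on $U$, on $\eta$, or on the
choice of sign of $\nu$. Since $u^+(x)\ne u^-(x)$, we have $\kappa(x)>0$ whenever
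$\iprod{e}{\nu}\ne0$.

\begin{lemma}\label{lem:lower}
If $x\in J_u\setminus S_f$ and $\eta=1$ near $x$, then
\[
  \liminf_{t\searrow0}\;t^{-m}\int_{B(x,t)}g_t\,dy\ge\kappa(x).
\]
\end{lemma}

\begin{proof}
Choose the sign of $\nu$ so that $\iprod{e}{\nu}\ge0$. For small $t>0$ we have
$\eta=1$ on $B(x,2t)$, and hence $u_t(y)=u(y-te)$ on $B(x,t)$. If $z\in\Sigma_x$,
then
\[
  x+tz\in B^+(x,t,\nu)\qquad\text{and}\qquad x+tz-te\in B^-(x,2t,\nu).
\]
The definitions \eqref{eq:limit} and \eqref{eq:jump} therefore show that, as
functions of $z$,
\[
  f(x+tz)\to\tilde f(x),\qquad u(x+tz)\to u^+(x),\qquad u_t(x+tz)\to u^-(x)
  \qquad\text{in }L^1(\Sigma_x).
\]
These functions are uniformly bounded, and $\Delta$ is non-negative and Lipschitz
on bounded sets. Thus
\[
  t^{-m}\int_{B(x,t)}g_t\,dy\ge\int_{\Sigma_x}g_t(x+tz)\,dz\to\kappa(x).
  \qedhere
\]
\end{proof}

\subsection{Combining the two estimates}

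\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Hm(J_u\setminus J_f)>0$. By Proposition~\ref{prop:bv}(i)--(ii),
there are a Lipschitz graph $\Gamma$ and a vector $e\in\{e_1,\dots,e_m\}$ such that
the Borel set
\[
  \{x\in\Gamma\cap J_u\setminus S_f\mid\iprod{e}{\nu_u(x)}\ne0\}
\]
has positive $\Hm$ measure. It contains a compact set $K$ with $0<\Hm(K)<\infty$.
We have $\kappa>0$ on $K$, and $|Df|(K)=0$ by Proposition~\ref{prop:bv}(iii).

Take $U=U_\delta:=\{x\mid\operatorname{dist}(x,K)<\delta\}$, where
$0<\delta\le\delta_0$ and $U_{\delta_0}\Subset\Omega$, and take $\eta=1$ near $K$.
The constant $L$ of Lemma~\ref{lem:upper} for $U_{\delta_0}$ serves for all these
$\delta$. We apply in turn Lemma~\ref{lem:lower} with Fatou's lemma, Fubini's
theorem, and \eqref{eq:graph} with Lemma~\ref{lem:upper}:
\begin{align*}
  \int_K\kappa\,d\Hm
  &\le\liminf_{t\searrow0}\;t^{-m}\int_K\int_{B(x,t)}g_t(y)\,dy\,d\Hm(x)\\
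  &=\liminf_{t\searrow0}\;t^{-m}\int_\Omega g_t(y)\,\Hm\bigl(K\cap B(y,t)\bigr)\,dy\\
  &\le8C_\Gamma L\,|Df|(U_\delta).
\end{align*}
The left-hand side is positive and independent of $\delta$. As $\delta\searrow0$,
the right-hand side tends to $8C_\Gamma L\,|Df|(K)=0$. This is a contradiction.
\end{proof}

\begin{remark}
The order structure of $\R$ was not used, so the proof applies unchanged to
$\R^n$-valued $u$ and $f$, with $\phi$ strictly convex on $\R^n$. The local bounds
on $u$ and $f$ only supplied Lipschitz constants for $\phi$ and $\Delta$. They can
be dropped if $\phi$ is globally Lipschitz.
\end{remark}

\begin{remark}
Comparability was used only in \eqref{eq:reg}, where a bound $o(t)$ would suffice.
The hypothesis of \cite[Theorem 3.1]{CL} is that $t\mapsto R(u\circ\gamma_t)$ is
differentiable at $0$. This gives such a bound with $u\circ\gamma_t$ in place of
$u_t$. For this choice, \eqref{eq:fid} holds up to an error $O(t^2)$, because the
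Jacobian determinants of $\gamma_t^{-1}$ and $\gamma_{-t}^{-1}$ add up to
$2+O(t^2)$ uniformly, and
$\int_U|f\circ\gamma_t^{-1}-f|\,\Jac\gamma_t^{-1}\,dx=\int_U|f-f\circ\gamma_t|\,dx$.
In Lemma~\ref{lem:lower}, $e$ is replaced by $-e$. The same proof therefore gives
\eqref{eq:J} under their hypothesis on $R$, without requiring $\phi$ to be
differentiable.
\end{remark}

\end{document}
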